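# Unique determination of absorption and scattering in a semilinear transport equation from local angularly averaged data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stationary radiative transport equation with two-photon absorption in dimension $d\ge3$. The sources are isotropic, only the outgoing current is measured, and both are confined to an arbitrarily small open piece of the boundary on which two-photon absorption is present. We prove that, in a medium that scatters everywhere, these data determine both absorption coefficients and the scattering coefficient throughout the domain. The phase function may be either known or unknown and analytic in the scattering angle. Data on the whole boundary determine an arbitrary scattering kernel. The coefficients are only required to be continuous, and they may be of any size. The proof shows that two-photon absorption near the boundary acts as an angular filter, and that the filters produced by isotropic sources form a complete family.

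**Key words.** semilinear radiative transport, two-photon absorption, angularly averaged measurements, partial data, optical tomography

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge3$, be a domain with outer unit normal $\nu$. Write $X:=\Omega\times\mathbb S^{d-1}$ for the phase space and $\Gamma_\pm:=\{(x,v)\in\partial\Omega\times\mathbb S^{d-1}:\pm\nu(x)\cdot v>0\}$ for its outgoing and incoming boundaries. This paper concerns the semilinear transport equation

$$
\begin{aligned}
v\cdot\nabla u+(\sigma_a+\sigma_s)u+\sigma_b\langle u\rangle u&=\sigma_sKu&&\text{in }X,\\
u(x,v)&=f(x)&&\text{on }\Gamma_-,
\end{aligned}\tag{1.1}
$$

whose source $f$ does not depend on the direction. With $dv$ the normalized measure on the sphere,

$$
\langle u\rangle:=\int_{\mathbb S^{d-1}}u(x,v)\,dv,\qquad Ku:=\int_{\mathbb S^{d-1}}\Theta(x,v,v')u(x,v')\,dv'.
$$

Equation (1.1) describes the photon density $u$ in a scattering material that can absorb two photons at once. The coefficients $\sigma_a$ and $\sigma_b$ measure one- and two-photon absorption, $\sigma_s$ is the scattering coefficient, and $\Theta$ is the phase function. Ren and Zhong [17] recovered $\sigma_a$ and $\sigma_b$ from internal data when the scattering is known. They ended by asking whether all the coefficients can be found from boundary data. Stefanov and Zhong [19] showed that the albedo operator $u|_{\Gamma_-}\mapsto u|_{\Gamma_+}$ suffices, under a size condition on the scattering kernel. Measuring that operator requires sources and detectors that resolve directions, at every boundary point. Optical tomography usually has neither.

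We study the problem with no angular resolution and with access only to a nonempty open set $\Sigma\subset\partial\Omega$. For small non-negative sources $f$ supported in $\Sigma$, the data are the outgoing currents

$$
J[f](x):=\int_{\nu(x)\cdot v>0}\big(\nu(x)\cdot v\big)\,u(x,v)\,dv,\qquad x\in\Sigma.\tag{1.2}
$$

Our main result, Theorem 4.2, holds for continuous coefficients with $\sigma_b>0$ on $\Sigma$:

- If $\Sigma=\partial\Omega$, the data determine $\sigma_a$, $\sigma_b$ and the whole kernel $\sigma_s(x)\Theta(x,v,v')$.
- If $\Sigma$ is arbitrary and $\sigma_s\Theta>0$, the data determine $\sigma_a,\sigma_b,\sigma_s$ and $\Theta$ in all of $\Omega$, provided $\Theta$ is known or is analytic in $v\cdot v'$. The second case includes the Henyey–Greenstein model with an unknown, spatially varying anisotropy factor.

The map (1.2) is the transport counterpart of the local Dirichlet-to-Neumann map. For the diffusion model $-\nabla\cdot D\nabla U+\sigma_aU+\sigma_bU^2=0$, the analogous theorem is false even with full data. If $\lambda>0$ equals one near $\partial\Omega$, then dividing $U$ by $\lambda$ shows that

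$$
(D,\sigma_a,\sigma_b)\qquad\text{and}\qquad\big(\lambda^2D,\ \lambda^2\sigma_a-\lambda\nabla\cdot D\nabla\lambda,\ \lambda^3\sigma_b\big)
$$

have the same boundary data. This is the obstruction of Arridge and Lionheart [1].

The proof uses the nonlinearity to restore the angular variables. A source concentrated at a boundary point creates a small absorbing cloud $\sigma_b\langle u\rangle$ in front of that point. The cloud attenuates light by a factor that depends on direction, and it acts on both entering and leaving light (Theorem 2.3). As the cloud shrinks, these factors are described by a half-space problem in which the medium enters only through the value of $\sigma_b$ at the point. We prove that the resulting angular profiles span a dense subspace (Theorem 3.2). The averaged data therefore determine angularly resolved albedo operators on $\Sigma$ (Theorem 4.1).

Angularly averaged data have mostly been studied for the linear equation; see the survey [2]. Bal, Langmore and Monard [4] reconstruct the low frequencies of the scattering coefficient when the coefficients are small. Zhao and Zhong [20] prove instability estimates, and note that the usual singular decomposition does not apply to such data. Stronger results are available with directional sources [15], time resolution [3], or high modulation frequency [5]. For nonlinear absorption, further results use internal data [13, 18] or time-dependent, angularly resolved data [14]. We know of no earlier uniqueness theorem for (1.1) with the data (1.2).

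Several of our tools are borrowed. Linearization of nonlinear boundary data goes back to Isakov [10], and higher-order linearization to [12, 8, 16]. Probing with concentrated boundary data is familiar from Kohn and Vogelius [11]. Once the angular variables are recovered, we use the singular decomposition of Choulli and Stefanov [6]. The use of single scattering with local data follows Chung [7], and the separation of attenuation from scattering by broken rays appears in [9]. Detecting $\sigma_b$ by linearizing about a background solution is an idea of [19].

## 2. The forward problem

The following assumptions are in force throughout.

$(\mathcal A)$. (i) $\Omega$ is bounded and convex, with smooth boundary. (ii) $\sigma_a,\sigma_b,\sigma_s\in C(\overline\Omega)$, with $\sigma_a>0$ and $\sigma_b,\sigma_s\ge0$. (iii) $\Theta\ge0$ is continuous on $\overline\Omega\times\mathbb S^{d-1}\times\mathbb S^{d-1}$, and $\int\Theta\,dv=\int\Theta\,dv'=1$.

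We write $\int_{[x,x']}$ for the arclength integral over a segment, and $d\gamma:=|\nu\cdot v|\,dS\,dv$ on $\Gamma_\pm$. Let $\mathcal C$ be the Banach space of bounded continuous functions on $X\cup\Gamma_-\cup\Gamma_+$. The backward exit time $\tau(x,v):=\sup\{s\ge0:x-sv\in\overline\Omega\}$ belongs to $\mathcal C$. If $u\in\mathcal C$, then $\langle u\rangle\in C(\overline\Omega)$.

A *linear medium* is a pair $(\sigma,k)$ such that $\sigma\in C(\overline\Omega)$, the kernel $k(x,v,v')$ is bounded and continuous on $(X\cup\Gamma_-\cup\Gamma_+)\times\mathbb S^{d-1}$, and

$$
\int|k|\,dv'\le\sigma,\qquad\int|k|\,dv\le\sigma.
$$

The kernel may change sign. For such a pair set

$$
T:=v\cdot\nabla+\sigma,\qquad\mathcal Kw:=\int k(x,v,v')w(x,v')\,dv',\qquad L:=T-\mathcal K,\qquad E(x,x'):=e^{-\int_{[x,x']}\sigma}.
$$

Inverses are taken with zero incoming data, so $T^{-1}Q=\int_0^\tau E(x,x-sv)Q(x-sv,v)\,ds$. The norm of $T^{-1}\mathcal K$ on $\mathcal C$ is at most $1-e^{-\operatorname{diam}\Omega\,\max\sigma}<1$. Hence $L^{-1}=\sum_{j\ge0}(T^{-1}\mathcal K)^jT^{-1}$.

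In the same way, each $\phi\in C_c(\Gamma_+)$ extends to a solution $\phi^*\in\mathcal C$ of the adjoint equation $-v\cdot\nabla\phi^*+\sigma\phi^*=\mathcal K^*\phi^*$. For $w\in\mathcal C$ with $Lw\in\mathcal C$, integration along chords gives

$$
\int_{\Gamma_+}\phi\,w\,d\gamma=\int_{\Gamma_-}\phi^*w\,d\gamma+\int_X\phi^*Lw\,dx\,dv.\tag{2.1}
$$

Let $Iq(x):=\int_\Omega|x-x'|^{1-d}q(x')\,dx'$. Since $d\ge3$, we have the elementary bound

$$
\int_{\mathbb R^d}|Z-Z'|^{1-d}(1+|Z'|)^{1-d}\,dZ'\le C(1+|Z|)^{2-d}.\tag{2.2}
$$

**Lemma 2.1.** *Let $(\sigma,k)$ be a linear medium, and let $Q\in\mathcal C$ satisfy $|Q(x,v)|\le q(x)$. Then*

$$
\|L^{-1}Q\|_\infty\le C\sup_{\text{lines }\ell}\int_{\ell\cap\Omega}q,\qquad\langle|L^{-1}Q|\rangle\le C\,Iq.
$$

*Proof.* The first bound follows from the Neumann series. For the second, polar coordinates give $\langle|T^{-1}Q|\rangle\le CIq$, and clearly $|\mathcal Kw|\le C\langle|w|\rangle$. Write

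$$
L^{-1}=\sum_{j=0}^d(T^{-1}\mathcal K)^jT^{-1}+L^{-1}\mathcal K(T^{-1}\mathcal K)^dT^{-1}.
$$

The kernel of each power $I^j$ is at most $C|x-x'|^{1-d}$, which controls the sum. The kernel of $I^{d+1}$ is bounded. So the last term, applied to $Q$, is bounded by $C\|q\|_{L^1}\le CIq(x)$. ∎

### 2.1 Small bounded sources

**Lemma 2.2.** *There is a real-analytic map $f\mapsto u_f\in\mathcal C$, defined on a ball about zero in $C(\partial\Omega)$, such that $u_f$ solves (1.1). If $f\ge0$, then $0\le u_f\le\|f\|_\infty$, and $u_f$ is the only bounded non-negative solution. If in addition $f\not\equiv0$ and $\sigma_s\Theta>0$, then for some $c>0$,*

$$
u_f(x,v)\ge c\,\big(f(x-\tau v)+\tau(x,v)\big).\tag{2.3}
$$

*Proof.* Let $L$ belong to the medium $(\sigma_a+\sigma_s,\sigma_s\Theta)$, and let $u^{\rm lin}$ solve $Lu^{\rm lin}=0$ with incoming data $f$. Then (1.1) reads $u=u^{\rm lin}-L^{-1}(\sigma_b\langle u\rangle u)$. The analytic implicit function theorem gives $u_f$.

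For small $f$ we have $\sigma_a+\sigma_b\langle u_f\rangle\ge0$, so the linear maximum principle gives $0\le u_f\le\|f\|_\infty$ when $f\ge0$. Every bounded non-negative solution obeys the same bound. The fixed-point map is a contraction on a small ball of $L^\infty(X)$, which proves uniqueness.

If $\sigma_s\Theta>0$, integration along rays gives

$$
u_f\ge c\,f(x-\tau v)+c\int_0^\tau\langle u_f\rangle(x-sv)\,ds.
$$

The first term makes $\langle u_f\rangle$ positive in $\Omega$. The second then makes it positive on $\overline\Omega$, hence bounded below. This proves (2.3). ∎

Fix any $\delta>0$ that is smaller than the radius in Lemma 2.2 and satisfies $\delta\sigma_b\le\sigma_a$. When two media are compared, we require this of both. The admissible sources are

$$
\mathcal F:=\{f\in C_c^\infty(\Sigma):f\ge0,\ \|f\|_\infty<\delta\}.
$$

For $f\in\mathcal F$, the pair

$$
\sigma_f:=\sigma_a+\sigma_s+\sigma_b\langle u_f\rangle,\qquad k_f(x,v,v'):=\sigma_s(x)\Theta(x,v,v')-\sigma_b(x)u_f(x,v)\tag{2.4}
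$$

is a linear medium. We denote its operators by $\mathcal K_f$ and $L_f$. For $g\in C(\partial\Omega)$, the difference $w:=u_{f+tg}-u_f=\sum_{n\ge1}t^nw_n$ satisfies

$$
L_fw=-\sigma_b\langle w\rangle w,\qquad w|_{\Gamma_-}=tg.\tag{2.5}
$$

From now on, series in $t$ are treated as formal power series. Identities, bounds and limits are understood coefficient by coefficient, and constants may depend on the index of the coefficient.

### 2.2 Concentrated sources

We first describe the limiting problem. Let $\mathbb H:=\{Z=(Z_\parallel,Z_d):Z_d>0\}$, and identify $\partial\mathbb H$ with $\mathbb R^{d-1}$. Directions with $v_d>0$ are parametrized by $p:=v_\parallel/v_d\in\mathbb R^{d-1}$. In this variable,

$$
dv=\omega(p)\,dp,\qquad\omega(p):=|\mathbb S^{d-1}|^{-1}(1+|p|^2)^{-d/2}.
$$

Let $\mathcal H$ be the complex Hilbert space with inner product $(\Phi,\Psi):=\int_{v_d>0}\Phi\overline\Psi\,v_d\,dv$.

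Given $0\le F\in C_c^\infty(\mathbb R^{d-1})$, define $U=\sum_{n\ge1}t^nU_n$ recursively by $U=0$ for $v_d\le0$ and, for $v_d>0$,

$$
U(Z,v)=tF(Y)\exp\Big(-\int_{[Y,Z]}\rho\Big),\qquad Y=Z_\parallel-Z_dp,\qquad\rho:=\langle U\rangle.\tag{2.6}
$$

Thus $v\cdot\nabla U+\rho U=0$ in $\mathbb H$. Seen from $Z$, the support of $F$ has solid angle $O((1+|Z|)^{1-d})$. This weight has uniformly bounded line integrals. By induction, $U_n$ is continuous for $v_d>0$ and

$$
|U_n|\le CF(Y),\qquad|\rho_n|\le\langle|U_n|\rangle\le C(1+|Z|)^{1-d}.\tag{2.7}
$$

Define the *filter* $M$ and the *far-field profile* $\Phi$ by

$$
M(Y,v):=\exp\Big(-\int_0^\infty\rho(Y+sv)\,ds\Big)=\sum_{n\ge0}t^nM_n,\qquad
\Phi(v):=\int tF(Y)M(Y,v)\,dY=\sum_{n\ge1}t^n\Phi_n.
$$

Each $\Phi_n=\Phi_n[F]=\int FM_{n-1}\,dY$ is a bounded function of $v$ and a homogeneous polynomial of degree $n$ in $F$. In particular $\Phi_1=\int F$. We need three further properties:

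$$
v_d\,\Phi_n=-\sum_{i+j=n}\int_{\mathbb H}\rho_iU_j\,dZ\qquad(n\ge2),\tag{2.8}
$$

$$
(-1)^{n-1}\Phi_n>0\qquad\text{if }F\not\equiv0,\tag{2.9}
$$

$$
\lim_{R\to\infty}R^{d-1}\rho_n(RZ)=Z_d^{1-d}\,(\Phi_n\omega)(Z_\parallel/Z_d)\qquad(Z\in\mathbb H).\tag{2.10}
$$

To obtain (2.8), integrate the equation along rays and use $dZ=v_d\,dY\,ds$. For (2.9), observe that replacing $(t,U)$ by $(-t,-U)$ changes the sign in the exponent of (2.6). All coefficients then become non-negative, and $\rho_1>0$ in $\mathbb H$. For (2.10), apply dominated convergence to

$$
\rho(Z)=Z_d^{1-d}\int tF(Y)\,e^{-\int_{[Y,Z]}\rho}\;\omega\Big(\frac{Z_\parallel-Y}{Z_d}\Big)dY.
$$

Now fix $y\in\Sigma$. Choose coordinates with $y=0$ and $\nu(y)=-e_d$, so that $\Omega\subset\mathbb H$. Near $y$ the boundary is a graph $x_d=\chi(x_\parallel)$ with $\chi=O(|x_\parallel|^2)$. Put

$$
x_\varepsilon(Y):=(\varepsilon Y,\chi(\varepsilon Y)),\qquad F_\varepsilon(x_\varepsilon(Y)):=\varepsilon^{-1}F(Y),\qquad b:=\sigma_b(y),
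$$

and extend $F_\varepsilon$ by zero to the rest of $\partial\Omega$.

**Theorem 2.3.** *Let $f\in\mathcal F$, and let $w_n^\varepsilon$ be the coefficients in (2.5) for $g=F_\varepsilon$. The following hold for each $n\ge1$ as $\varepsilon\to0$.*

*(a) If $\phi\in C_c(\Gamma_+)$ and $\phi^*$ is its adjoint extension for $L_f$, then*

$$
\varepsilon^{2-d}\int_{\Gamma_+}\phi\,w_n^\varepsilon\,d\gamma\longrightarrow b^{n-1}\big(\phi^*(y,\cdot),\Phi_n\big).
$$

*(b) For each $Y\in\mathbb R^{d-1}$ there is a number $a_n(Y)$, independent of $f$, such that*

$$
\int_{\nu\cdot v>0}(\nu\cdot v)\,w_n^\varepsilon(x_\varepsilon(Y),v)\,dv\longrightarrow a_n(Y)+b^n\big(u_f(y,-\,\cdot),M_n(Y,\cdot)\big).
$$

*Proof.* We omit the superscript $\varepsilon$. Split $w=w^B+w^S$, where

$$
w^B(x,v):=tF_\varepsilon(x-\tau v)\exp\Big(-\int_{[x-\tau v,x]}(\sigma_f+\sigma_b\langle w\rangle)\Big).\tag{2.11}
$$

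Then $w^S$ vanishes on $\Gamma_-$, and its equation can be written in either of the forms

$$
L_fw^S=\mathcal K_fw^B-\sigma_b\langle w\rangle w^S,\qquad
\big(v\cdot\nabla+\sigma_f+\sigma_b\langle w\rangle\big)w^S=\mathcal K_fw.\tag{2.12}
$$

*Uniform bounds.* Let $W(x):=\varepsilon^{d-2}(\varepsilon+|x|)^{1-d}$. Its line integrals are bounded uniformly in $\varepsilon$, and $IW\le C(\varepsilon+|x|)W\le CW$ by (2.2). We claim that

$$
|w_n^B|\le CF_\varepsilon(x-\tau v),\qquad|w_n^S|\le C,\qquad\langle|w_n|\rangle\le CW.\tag{2.13}
$$

Suppose this holds for indices below $n$. The coefficient of $t^n$ in (2.11) involves only $\langle w_i\rangle$ with $i<n$, so the first bound holds. The support of $F_\varepsilon$ has diameter $O(\varepsilon)$, and the solid angle estimate gives $\langle|w_n^B|\rangle\le CW$. The first equation in (2.12) now yields $|L_fw_n^S|\le CW$. Lemma 2.1 gives the other two bounds.

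*Local limit.* We claim that if $Z_\varepsilon\to Z\in\mathbb H$ and $v_d\ne0$, then

$$
\varepsilon\,w_n(\varepsilon Z_\varepsilon,v)\to b^{n-1}U_n(Z,v).\tag{2.14}
$$

By (2.13), the functions $\varepsilon w_n$ are uniformly bounded and $\varepsilon w_n^S\to0$.

If $v_d<0$, then $(y,v)\in\Gamma_+$. The entry point of the ray converges to $y-\tau(y,v)v\ne y$, so $w_n^B$ is eventually zero.

If $v_d>0$, the entry point is $x_\varepsilon(Y_\varepsilon)$ with $Y_\varepsilon\to Z_\parallel-Z_dp$, and the segment in (2.11) has length $O(\varepsilon)$. The integral of $\sigma_f$ over it tends to zero. For $i<n$, the integral of $\sigma_b\langle w_i\rangle$ tends to $b^i\int_{[Y,Z]}\rho_i$, by induction and bounded convergence. Comparison with (2.6) proves (2.14).

*Proof of (a).* Apply (2.1). For $n=1$ only the integral over $\Gamma_-$ remains, and the assertion follows from the continuity of $\phi^*$. For $n\ge2$, the substitution $x=\varepsilon Z$ gives

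$$
\varepsilon^{2-d}\int_{\Gamma_+}\phi\,w_n\,d\gamma=-\sum_{i+j=n}\int_{\Omega/\varepsilon}\big[\sigma_b\,\langle\varepsilon w_i\rangle\,\langle\phi^*\,\varepsilon w_j\rangle\big](\varepsilon Z)\,dZ.
$$

By (2.13), the integrand is at most $C(1+|Z|)^{2-2d}$, which is integrable because $d\ge3$. The result follows from (2.14) and (2.8).

*Proof of (b).* Suppose $w_n^B(x_\varepsilon(Y),v)\ne0$ for an outgoing direction $v$. Both ends of the corresponding chord lie within $O(\varepsilon)$ of $y$, so $0<\nu\cdot v\le C\varepsilon$. These directions have measure $O(\varepsilon)$. Hence $w_n^B$ contributes $O(\varepsilon^{-1}\cdot\varepsilon\cdot\varepsilon)$ to the current.

For $w^S$, fix $v$ with $v_d>0$ and write $x=x_\varepsilon(Y)$. The second equation in (2.12) gives

$$
w^S(x,-v)=\int_0^{\tau(x,-v)/\varepsilon}\exp\Big(-\int_{[x,x+\varepsilon sv]}(\sigma_f+\sigma_b\langle w\rangle)\Big)\,\varepsilon\,\mathcal K_fw(x+\varepsilon sv,-v)\,ds.
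$$

The upper limit tends to infinity, and each coefficient of the integrand is at most $C_Y(1+s)^{1-d}$. Set $U^*:=\sum t^nb^{n-1}U_n$ and $\rho^*:=\sum t^nb^n\rho_n$. By (2.14) and (2.4), the integral converges to

$$
\int_0^\infty e^{-\int_{[Y,Y+sv]}\rho^*}\Big[\sigma_s(y)\int\Theta(y,-v,v')U^*(Y+sv,v')\,dv'-u_f(y,-v)\,\rho^*(Y+sv)\Big]ds.
$$

The first term does not depend on $f$. The second is an exact derivative in $s$, and integrates to $u_f(y,-v)\sum_{n\ge1}t^nb^nM_n(Y,v)$. Since $|w_n^S|\le C$, we may integrate the limit in $v$. This proves (b). ∎

## 3. Far-field profiles in non-scattering media

Let $\mathcal V\subset\mathcal H$ be the closed linear span of all profiles $\Phi_n[F]$ with $n\ge1$ and $0\le F\in C_c^\infty(\mathbb R^{d-1})$. It contains the constants. We now show that it is the whole space.

### 3.1 Interaction with a second source

For a Schwartz function $G$ on $\mathbb R^{d-1}$, put $\kappa_G(p):=\int_0^\infty G(sp)\,ds$. This kernel is smooth away from the origin and homogeneous of degree $-1$. Define

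$$
\mathcal T_G\Psi(p):=\frac1{v_d}\int\big[\kappa_G(p-q)\Psi(p)+\kappa_G(q-p)\Psi(q)\big]\,\omega(q)\,dq.\tag{3.1}
$$

Since $\int|p-q|^{-1}\omega(q)\,dq\le Cv_d$, Schur's test shows that $\mathcal T_G$ is bounded on $\mathcal H$.

The first term in (3.1) represents the attenuation of a beam $\Psi$ by a much wider source $G$. The second represents the attenuation of the light of $G$ by that beam.

**Lemma 3.1.** *$\mathcal T_G\mathcal V\subset\mathcal V$ for every Schwartz function $G$.*

*Proof.* Every kernel $\kappa_G$ is a linear combination of kernels coming from non-negative functions in $C_c^\infty(\mathbb R^{d-1}\setminus\{0\})$. So we may assume that $G$ is such a function.

Fix $F$, and let $G_R:=R^{-1}G(\cdot/R)$ for $R\ge1$. Replace $tF$ by $tF+\alpha G_R$ in (2.6), and let a dot denote the derivative at $\alpha=0$. The coefficient $\dot\Phi_n$ of $t^n$ in $\dot\Phi$ is the derivative of the polynomial $\alpha\mapsto\Phi_{n+1}[F+\alpha G_R]$. It therefore belongs to $\mathcal V$. It suffices to prove that, for $n\ge1$,

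$$
\dot\Phi_n\to-\mathcal T_G\Phi_n\quad\text{in }\mathcal H\quad\text{as }R\to\infty.\tag{3.2}
$$

Differentiation gives

$$
\dot\rho(Z)=\int_{v_d>0}\Big[G_R(Y)\,e^{-\int_{[Y,Z]}\rho}-U(Z,v)\int_{[Y,Z]}\dot\rho\Big]dv,\tag{3.3}
$$

$$
\dot\Phi(v)=\int G_R(Y)M(Y,v)\,dY-\int tF(Y)M(Y,v)\int_0^\infty\dot\rho(Y+sv)\,ds\,dY.\tag{3.4}
$$

In particular $\dot\rho_0=PG_R$, where $PG(Z):=\int G(Z_\parallel-Z_dq)\,\omega(q)\,dq$. We claim that, uniformly in $R$,

$$
|\dot\rho_n|\le CR^{d-2}(R+|Z|)^{1-d}\quad(n\ge0),\qquad|\dot\rho_n|\le CR^{-1}(1+|Z|)^{2-d}\quad(n\ge1).\tag{3.5}
$$

The solid angle estimate gives the first bound for the first term of (3.3). For $n\ge1$, the coefficient of $t^n$ in $e^{-\int\rho}$ is at most $C\int_{[Y,Z]}(1+|\cdot|)^{1-d}$. Together with $G_R\le C/R$ and (2.2), this gives the second bound for that term.

The second term of (3.3) involves only $\dot\rho_j$ with $j<n$, and only $Y\in\operatorname{supp}F$. By induction and (2.7), it is at most

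$$
C(1+|Z|)^{1-d}\min\{1,(1+|Z|)/R\}.
$$

This satisfies both bounds, so (3.5) holds.

Consider the second term of (3.4). For $Y\in\operatorname{supp}F$, write

$$
\int_0^\infty\dot\rho_n(Y+sv)\,ds=\int_0^\infty R\,\dot\rho_n(Y+Rsv)\,ds.
$$

By (3.5), the integrand on the right is at most $C(1+s)^{1-d}$, and it tends to zero for $s>0$ if $n\ge1$. If $n=0$, it equals $PG(Y/R+sv)$, and the integral tends to

$$
\int_0^\infty PG(sv)\,ds=\frac1{v_d}\int\kappa_G(p-q)\,\omega(q)\,dq.
$$

Thus the second term of (3.4) converges boundedly to the first term of $-\mathcal T_G\Phi$.

The coefficient of $t^n$ in the first term of (3.4) is $R^{d-2}\int G(Y)M_n(RY,v)\,dY$. Let $D$ be the distance from the origin to the line $Y+\mathbb Rv$. Then

$$
D^2=v_d^2|Y|^2+|v_\parallel|^2|Y_\perp|^2,
$$

where $Y_\perp$ is the component of $Y$ orthogonal to $v_\parallel$. By (2.7),

$$
\int_0^\infty|\rho_j(RY+sv)|\,ds\le C\min\{1,(RD)^{2-d}\}.
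$$

Hence $R^{d-2}|M_n(RY,v)|\le CD^{2-d}$, and the terms of $M_n$ containing two or more line integrals vanish in the limit. By (2.10) and dominated convergence, the coefficient tends, for each $v$, to

$$
-\frac1{v_d}\int G(Y)\int_0^\infty r^{1-d}(\Phi_n\omega)(p+Y/r)\,dr\,dY=-\frac1{v_d}\int\kappa_G(q-p)\,\Phi_n(q)\,\omega(q)\,dq.
$$

Finally, $Y_\perp$ ranges over a space of dimension $d-2$, so $\int GD^{2-d}\,dY\le C\log(2/v_d)$. This function belongs to $\mathcal H$. The convergence therefore holds in $\mathcal H$, which proves (3.2). ∎

### 3.2 Completeness of the profiles

If $\mathcal T_G$ were a multiplication operator, completeness would follow from the Stone–Weierstrass theorem. We remove the second term of (3.1) by a reflection symmetry. This requires passing to unbounded limits of the operators $\mathcal T_G$, which we control through their resolvents.

**Theorem 3.2.** *$\mathcal V=\mathcal H$.*

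*Proof.* *Step 1: plane waves.* Fix $a\in C_c^\infty(0,\infty)$ with $\int a(r)\,dr/r=1$. For $m\in C^\infty(\mathbb S^{d-2})$, let $\mathcal T_m$ be the operator (3.1) associated with the Schwartz function

$$
G(Y)=\int_0^\infty\!\!\int_{\mathbb S^{d-2}}a(r)m(\xi)e^{ir\xi\cdot Y}\,d\xi\,dr.
$$

Write $\widehat\psi(\eta)=\int e^{-i\eta\cdot q}\psi(q)\,dq$. If $\psi$ is a Schwartz function or $\psi=\omega$, Fubini's theorem gives

$$
\int\kappa_G(p-q)\psi(q)\,dq=\int m(\xi)\int_0^\infty e^{is\xi\cdot p}\,\widehat\psi(s\xi)\,ds\,d\xi.
$$

The function $\omega$ is half the Poisson kernel, so $\widehat\omega(\eta)=\frac12e^{-|\eta|}$.

Let $\mathcal D:=C_c^\infty(\mathbb R^{d-1})$, a dense subspace of $\mathcal H$. For $\Psi\in\mathcal D$ and $\psi:=\Psi\omega$, we obtain

$$
\mathcal T_m\Psi=\int m(\xi)\,\big(h_\xi\Psi+\mathcal S_\xi\Psi\big)\,d\xi,\tag{3.6}
$$

where

$$
h_\xi:=\frac1{2(v_d-i\xi\cdot v_\parallel)},\qquad\mathcal S_\xi\Psi:=\frac1{v_d}\int_0^\infty e^{-is\xi\cdot p}\,\widehat\psi(-s\xi)\,ds.
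$$

An integration by parts gives $|\mathcal S_\xi\Psi|\le Cv_d^{-1}(1+|\xi\cdot p|)^{-1}$. This majorant is continuous in $\xi$ and has a finite $\mathcal H$-norm that does not depend on $\xi$. By generalized dominated convergence, $\xi\mapsto h_\xi\Psi+\mathcal S_\xi\Psi$ is continuous with values in $\mathcal H$.

We have $\operatorname{Re}h_\xi>0$ and $(\mathcal S_\xi\Psi,\Psi)=\int_0^\infty|\widehat\psi(-s\xi)|^2ds$. So $\operatorname{Re}(\mathcal T_m\Psi,\Psi)\ge0$ on $\mathcal H$ whenever $m\ge0$. Apply the Lax–Milgram lemma on $\mathcal H$, and also on the invariant subspace $\mathcal V$. It gives

$$
\|(1+\mathcal T_m)^{-1}\|\le1,\qquad(1+\mathcal T_m)^{-1}\mathcal V\subset\mathcal V\qquad(m\ge0).\tag{3.7}
$$

*Step 2: multipliers of odd functions.* Fix $e\in\mathbb S^{d-2}$. In Steps 2 and 3, "odd" and "even" refer to the reflection $p\mapsto p-2(e\cdot p)e$. Let $\mathcal H_e$ be the subspace of odd functions.

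Take $\xi\in\mathbb S^{d-2}$ with $\xi\perp e$, and let $m_j\ge0$ be an approximate identity at $\xi$. If $\Psi\in\mathcal D\cap\mathcal H_e$, then $\widehat\psi$ vanishes on the line $\mathbb R\xi$, so $\mathcal S_\xi\Psi=0$. By (3.6), $(1+\mathcal T_{m_j})\Psi\to(1+h_\xi)\Psi$.

The function $1+h_\xi$ is smooth, even and nowhere zero. Multiplication by it therefore maps $\mathcal D\cap\mathcal H_e$ onto itself, and this space is dense in $\mathcal H_e$. The norm bound in (3.7) now gives

$$
(1+\mathcal T_{m_j})^{-1}\Psi\to(1+h_\xi)^{-1}\Psi\qquad\text{for all }\Psi\in\mathcal H_e.
$$

Consequently $\mathcal V\cap\mathcal H_e$ is invariant under multiplication by

$$
\frac1{1+h_\xi}=\frac{2(v_d-i\xi\cdot v_\parallel)}{1+2(v_d-i\xi\cdot v_\parallel)},\qquad\xi\perp e.
$$

These functions are continuous on the closed hemisphere. The family is closed under conjugation, since $\overline{h_\xi}=h_{-\xi}$. It separates points up to the reflection. By the Stone–Weierstrass theorem, $\mathcal V\cap\mathcal H_e$ is invariant under multiplication by every even continuous function on the closed hemisphere.

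*Step 3: all odd functions belong to $\mathcal V$.* Choose $e'\in\mathbb S^{d-2}$ with $e'\perp e$, and take $m(\xi)=(e\cdot\xi)(e'\cdot\xi)$. Since $m(-\xi)=m(\xi)$, the two terms of $\mathcal T_m1$ are equal. Thus

$$
\Psi_0:=\mathcal T_m1=\int\frac{(e\cdot\xi)(e'\cdot\xi)}{v_d-i\xi\cdot v_\parallel}\,d\xi\ \in\ \mathcal V\cap\mathcal H_e.
$$

This function is real-analytic in $p$. Its quadratic Taylor term at $p=0$ is a nonzero multiple of $(e\cdot p)(e'\cdot p)$. So $\Psi_0\ne0$ almost everywhere, and its multiples by even continuous functions are dense in $\mathcal H_e$. By Step 2, $\mathcal H_e\subset\mathcal V$.

*Step 4: radial functions.* Let $\Lambda\in\mathcal V^\perp$. By Step 3, $\Lambda$ is invariant under every reflection of $\mathbb R^{d-1}$ fixing the origin, so it is radial. It follows that $\mathcal V$ contains every function orthogonal to the radial ones.

Fix $\xi\in\mathbb S^{d-2}$ and $r_0>0$. Take $a_1\in C_c^\infty(-r_0,r_0)$ and $a_2\in C_c^\infty(r_0,\infty)$, both with integral zero. The map $p\mapsto(s,r)=(\xi\cdot p,|p|)$ is a submersion with compact fibers on $\{|s|<r\}$. Hence there is $\Psi\in\mathcal D$ such that this map sends the measure $\Psi\omega\,dp$ to $a_1(s)a_2(r)\,ds\,dr$.

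Since $\int a_1=0$, the function $\Psi$ is orthogonal to all radial functions, so $\Psi\in\mathcal V$. Since $\int a_2=0$, we have $\mathcal S_\xi\Psi=0$. Letting $m$ tend to $\delta_\xi$ in (3.6) shows that $h_\xi\Psi\in\mathcal V$. Therefore

$$
0=(h_\xi\Psi,\Lambda)=\frac12\int\frac{a_1(s)}{1-is}\,ds\int a_2(r)\overline{\Lambda(r)}\,dr.
$$

We can choose $a_1$ so that the first integral is nonzero. As $a_2$ and $r_0$ are arbitrary, $\Lambda$ is constant. But $1\in\mathcal V$, so $\Lambda=0$. ∎

## 4. Inversion in scattering media

We now compare two sets of coefficients satisfying $(\mathcal A)$, and mark quantities belonging to the second with a tilde. We assume

$(\mathcal A')$. (i) $\sigma_b>0$ on $\Sigma$. (ii) Either $\Sigma=\partial\Omega$, or both $\sigma_s\Theta$ and $\widetilde\sigma_s\widetilde\Theta$ are strictly positive on $\overline\Omega\times\mathbb S^{d-1}\times\mathbb S^{d-1}$.

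The coefficient $\sigma_b$ may vanish outside any neighborhood of $\Sigma$, and no lower bound is imposed on $\widetilde\sigma_b$.

### 4.1 Recovery of the angular variables

Let $\Sigma_\pm:=\Gamma_\pm\cap(\Sigma\times\mathbb S^{d-1})$. The *local albedo form* of a linear medium is

$$
\mathcal B(g,\phi):=\int_{\Gamma_+}\phi\,w\,d\gamma=\int_{\Gamma_-}g\,\phi^*\,d\gamma,\qquad g\in C_c(\Sigma_-),\quad\phi\in C_c(\Sigma_+),
$$

where $Lw=0$ and $w|_{\Gamma_-}=g$. Here both $g$ and $\phi$ depend on the direction. We write $\mathcal B_f$ for the form of the medium (2.4).

**Theorem 4.1.** *Assume $(\mathcal A)$ and $(\mathcal A')$, and suppose that $J[f]=\widetilde J[f]$ on $\Sigma$ for all $f\in\mathcal F$. Then $\mathcal B_f=\widetilde{\mathcal B}_f$ for all $f\in\mathcal F$.*

*Proof.* Fix $y\in\Sigma$, $f\in\mathcal F$ and $0\le F\in C_c^\infty(\mathbb R^{d-1})$. For each small $\varepsilon$, the source $f+tF_\varepsilon$ lies in $\mathcal F$ for all sufficiently small $t\ge0$. By analyticity in $t$, the coefficients $w_n^\varepsilon$ and $\widetilde w_n^\varepsilon$ have the same current on $\Sigma$.

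Apply Theorem 2.3(b) with background $f$ and with background $0$, and subtract. This gives

$$
b^n\big(u_f(y,-\,\cdot),M_n(Y,\cdot)\big)=\widetilde b^{\,n}\big(\widetilde u_f(y,-\,\cdot),M_n(Y,\cdot)\big),\qquad n\ge1.
$$

For $n=0$ the same identity is just $J[f](y)=\widetilde J[f](y)$. Multiplying by $F(Y)$ and integrating, we find

$$
b^n\big(u_f(y,-\,\cdot),\Phi_{n+1}[F]\big)=\widetilde b^{\,n}\big(\widetilde u_f(y,-\,\cdot),\Phi_{n+1}[F]\big),\qquad n\ge0.\tag{4.1}
$$

We first show that $b=\widetilde b$. Take $F\not\equiv0$ and $f(y)>0$, with $f$ constant if $\Sigma=\partial\Omega$. On outgoing directions, both $u_f(y,\cdot)$ and $\widetilde u_f(y,\cdot)$ lie between two positive constants. When $\Sigma=\partial\Omega$, the lower bound comes from the unscattered light. Otherwise it follows from (2.3). By (2.9), each $\Phi_{n+1}$ has a strict constant sign. So (4.1) implies $C^{-1}b^n\le\widetilde b^{\,n}\le Cb^n$ with $C$ independent of $n$. Hence $b=\widetilde b>0$.

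Now let $f$ and $F$ be arbitrary. By (4.1) and Theorem 3.2, $u_f(y,\cdot)=\widetilde u_f(y,\cdot)$ on outgoing directions. Thus

$$
u_f=\widetilde u_f\quad\text{on }\Sigma_+\qquad\text{for all }f\in\mathcal F.
$$

Applying this to $f+tF_\varepsilon$ gives $w_n^\varepsilon=\widetilde w_n^\varepsilon$ on $\Sigma_+$. For $\phi\in C_c(\Sigma_+)$, Theorem 2.3(a) then yields

$$
\big(\phi^*(y,\cdot)-\widetilde\phi^*(y,\cdot),\Phi_n[F]\big)=0\qquad\text{for all }n\text{ and }F.
$$

A second use of Theorem 3.2 shows that $\phi^*=\widetilde\phi^*$ on $\Sigma_-$. Hence $\mathcal B_f=\widetilde{\mathcal B}_f$. ∎

### 4.2 Recovery of the coefficients

**Theorem 4.2.** *Let $d\ge3$ and let $\Sigma\subset\partial\Omega$ be nonempty and open. Assume $(\mathcal A)$ and $(\mathcal A')$, and suppose that $J[f]=\widetilde J[f]$ on $\Sigma$ for all $f\in\mathcal F$. Then*

$$
\sigma_a=\widetilde\sigma_a,\qquad\sigma_b=\widetilde\sigma_b,\qquad\sigma_s=\widetilde\sigma_s,\qquad\sigma_s\Theta=\widetilde\sigma_s\widetilde\Theta
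$$

*throughout $\overline\Omega$, in each of the following cases:*

1. *$\Sigma=\partial\Omega$.*
2. *$\Theta=\widetilde\Theta$.*
3. *Both phase functions have the form $\theta(x,v\cdot v')$, with $\theta(x,\cdot)$ real-analytic on $(-1,1)$ for each $x$.*

*Proof.* We apply Theorem 4.1 and then Lemma A.1 of the Appendix. For every $f\in\mathcal F$, all $x,y\in\Sigma$ and all $z\in\Omega$, this gives

$$
k_f(z,v,v')\,e^{-\int_{[y,z]}\sigma_f-\int_{[z,x]}\sigma_f}=\widetilde k_f(z,v,v')\,e^{-\int_{[y,z]}\widetilde\sigma_f-\int_{[z,x]}\widetilde\sigma_f},\tag{4.2}
$$

where $v'=(z-y)/|z-y|$ and $v=(x-z)/|x-z|$. Put $\sigma:=\sigma_a+\sigma_s$ and $k:=\sigma_s\Theta$, which are the values of $\sigma_f$ and $k_f$ at $f=0$.

Suppose first that $\Sigma=\partial\Omega$. By Lemma A.1, $\sigma_f$ and $\widetilde\sigma_f$ have the same X-ray transform, so they are equal. Taking $f=0$ gives $\sigma=\widetilde\sigma$, and then (4.2) gives $k=\widetilde k$. Integration in $v'$ gives $\sigma_s=\widetilde\sigma_s$, and hence $\sigma_a=\widetilde\sigma_a$. Next take $f$ equal to a constant $t$ and differentiate $\sigma_f=\widetilde\sigma_f$ at $t=0$. We get $(\sigma_b-\widetilde\sigma_b)\langle u^{\rm lin}\rangle=0$, where $u^{\rm lin}>0$ is the common solution of the linear equation with source $1$. This proves case 1.

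Now suppose $\Sigma\ne\partial\Omega$, so that $k,\widetilde k>0$. In cases 2 and 3, the continuous function

$$
\lambda(z):=\frac12\log\frac{k(z,-v',v')}{\widetilde k(z,-v',v')}
$$

does not depend on $v'$. With $f=0$ and $x=y$, identity (4.2) reads

$$
\lambda(z)=\int_{[y,z]}(\sigma-\widetilde\sigma),\qquad y\in\Sigma,\quad z\in\Omega.\tag{4.3}
$$

Let $e_y(z):=(z-y)/|z-y|$. Differentiating (4.3) along rays from $y$ gives $e_y\cdot\nabla\lambda=\sigma-\widetilde\sigma$ in the sense of distributions.

For fixed $z$, the vectors $e_y(z)$ with $y\in\Sigma$ fill an open subset of the sphere, which lies in no affine hyperplane. We can therefore choose $y_0,\dots,y_d\in\Sigma$ so that the smooth vector fields $(e_{y_i},-1)$ form a basis of $\mathbb R^{d+1}$ near $z$. The $d+1$ resulting equations force $(\nabla\lambda,\sigma-\widetilde\sigma)=0$ there. Thus $\sigma=\widetilde\sigma$ in $\Omega$, and $\lambda=0$ by (4.3).

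In case 2, this already gives $k=\widetilde k$. In case 3, identity (4.2) now shows that $k(z,\cdot)=\widetilde k(z,\cdot)$ on an interval of values of $v\cdot v'$ starting at $-1$. Analyticity extends the equality to all angles. In both cases $\sigma_s=\widetilde\sigma_s$ and $\sigma_a=\widetilde\sigma_a$ follow.

It remains to identify $\sigma_b$. Fix $f_1\in\mathcal F$ with $f_1\not\equiv0$, and let $u^{\rm lin}$ be the common solution of the linear equation with source $f_1$. Take $f=tf_1$ and $x=y$ in (4.2), and differentiate at $t=0$. With $\beta:=\sigma_b-\widetilde\sigma_b$, we obtain from (2.4)

$$
\beta(z)\,u^{\rm lin}(z,-v')+2k(z,-v',v')\int_{[y,z]}\beta\,\langle u^{\rm lin}\rangle=0.
$$

Fix $y$ and $v'$, and let $z$ move along the ray from $y$ with direction $v'$. By (2.3) for the linear equation, $u^{\rm lin}(\cdot,-v')$ is continuous and positive on every closed segment $[y,z]$ with $z\in\Omega$. Gronwall's inequality gives $\beta=0$ on this ray. The rays from $y$ cover $\Omega$, so $\sigma_b=\widetilde\sigma_b$. ∎

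**Remark 4.3.** The number $\delta$ in the definition of $\mathcal F$ can be taken arbitrarily small. Although $F_\varepsilon$ has height $\varepsilon^{-1}$, it is used only through Taylor coefficients at $t=0$. No solution with large boundary data enters the argument.

## 5. Concluding remarks

We have shown that isotropic sources and current measurements on one boundary patch determine the absorption and scattering coefficients of (1.1), with no smallness condition on the medium. Compared with the answer in [19] to the boundary question of [17], the result removes angular resolution from both the sources and the detectors. For the phase functions in cases 2 and 3 of Theorem 4.2, it also removes the need to reach the whole boundary. The nonlinearity is required only on the patch itself. The interior may be an ordinary linear medium.

The theorem concerns uniqueness only. Its proof uses Taylor coefficients of every order and a density argument, and it gives no stability estimate. It would be useful to know whether a fixed number of orders suffices. Dimension two is not covered, because the line integrals defining the filters diverge logarithmically there. The method also gives no information when $\sigma_b$ vanishes on all of $\Sigma$.

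## Appendix A. The ballistic and single-scattering terms

The next lemma is the singular decomposition of [6], in the local form suggested by [7]. We include a proof because the kernels (2.4) may change sign.

**Lemma A.1.** *Let $d\ge3$. The local albedo form of a linear medium $(\sigma,k)$ determines*

$$
k(z,v,v')\,E(y,z)\,E(z,x),\qquad v'=\frac{z-y}{|z-y|},\quad v=\frac{x-z}{|x-z|},
$$

*for all $x,y\in\Sigma$ and $z\in\Omega$. If $\Sigma=\partial\Omega$, it also determines the integral of $\sigma$ over every chord of $\Omega$.*

*Proof.* Let $w^0$ and $\phi^0$ be the solutions of the forward and adjoint equations without scattering, with data $g$ and $\phi$. Then $w=w^0+L^{-1}\mathcal Kw^0$, and

$$
\mathcal B(g,\phi)=\int_{\Gamma_+}\phi\,w^0\,d\gamma+\int_X\phi^0\,\mathcal Kw^0+\int_X(\mathcal K^*\phi^0)\,L^{-1}\mathcal Kw^0=:B_0+B_1+B_2.
$$

By continuity, it suffices to consider $v\ne\pm v'$. For small $\eta>0$, choose $g$ with values in $[0,\eta^{2-2d}]$, supported within distance $\eta$ of $(y,v')$ and equal to $\eta^{2-2d}$ within distance $\eta/2$. Choose $\phi$ in the same way near $(x,v)$.

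Let $\bar g$ and $\bar\phi$ be the extensions that are constant along chords. Each of $\langle\bar g\rangle$ and $\langle\bar\phi\rangle$ is bounded by $C\eta^{1-d}$ and supported in a tube of radius $C\eta$. The two tubes cross transversally at $z$. Both averages are at least $c\eta^{1-d}$ on a ball of radius $c\eta$ about $z$.

For small $\eta$ we have $B_0=0$, since the directions differ. Continuity of the coefficients gives

$$
B_1=N_\eta\big(k(z,v,v')E(y,z)E(z,x)+o(1)\big),\qquad N_\eta:=\int_\Omega\langle\bar g\rangle\langle\bar\phi\rangle\ge c\,\eta^{2-d}.
$$

The number $N_\eta$ does not depend on the medium. Let $\ell$ be the line through $y$ and $z$. Then $I\langle\bar g\rangle\le C(\eta+\operatorname{dist}(\cdot,\ell))^{2-d}$. By Lemma 2.1,

$$
|B_2|\le C\int_\Omega\langle\bar\phi\rangle\,I\langle\bar g\rangle\le C\int_{-C}^{C}(\eta+|s|)^{2-d}\,ds=o(\eta^{2-d}).
$$

Hence $\mathcal B(g,\phi)/N_\eta$ converges to the asserted quantity.

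If $\Sigma=\partial\Omega$, keep the same $g$ and take $\phi:=\bar g|_{\Gamma_+}$. Let $y'$ be the other end of the chord starting at $(y,v')$. Then

$$
B_0=\big(E(y,y')+o(1)\big)\int_{\Gamma_-}g^2\,d\gamma,\qquad\int_{\Gamma_-}g^2\,d\gamma\ge c\,\eta^{2-2d}.
$$

Since $\langle\bar\phi\rangle\le C\eta^{1-d}$ and $\int_\Omega\langle\bar g\rangle\le C$, Lemma 2.1 gives $|B_1|+|B_2|\le C\eta^{1-d}$. Dividing by $\int g^2\,d\gamma$ and letting $\eta\to0$ recovers $E(y,y')$. ∎
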